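# A short proof that the moduli stacks of stable curves have trivial Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Brauer group of $\overline{\mathcal M}_{g,n}$ vanishes over $\mathbb Z$ and over $\overline{\mathbb Q}$ whenever $2g-2+n>0$. This gives a short, uniform proof of a theorem of Bartling and Ito and settles the cases they left open. The proof counts generators for the second homology of the mapping class group, modulo classes that die in the compactification.

## 1. Introduction

Throughout, $2g-2+n>0$ and $\operatorname{Br}(-)=H^2_{\text{ét}}(-,\mathbb G_m)_{\rm tors}$.

### Previous results

Bartling and Ito [BI, Theorem 1.1] proved that
$$\operatorname{Br}(\overline{\mathcal M}_{g,n,\mathbb Z})=\operatorname{Br}(\overline{\mathcal M}_{g,n,\overline{\mathbb Q}})=0$$
for $g=0$, for $g=1$ and $n\le 6$, for $(g,n)=(2,0),(3,0)$, and for $g\ge4$. Over $\overline{\mathbb Q}$, their proof treats each range by a different method.

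* Genus $0$ follows from rationality.
* Genus $1$ uses chains of weighted blow-ups between alternative compactifications. The cases $n=1,2$ were known from work of Antieau–Meier [AM] and Inchiostro; see [BI, Remark 1.4].
* Genus $2$ is a result of Di Lorenzo and Pirisi [DP1].
* Genus $3$ uses the computation of $\operatorname{Br}(\mathcal M_3)$ in [DP2], the 27 lines on a cubic surface, and explicit degenerating quartics over $\mathbb F_q((t))$.
* Genus $\ge4$ follows, as in [FP], from the computation of the second homology of mapping class groups by Harer, Pitsch [P] and Korkmaz–Stipsicz [KS].

They ask about the remaining cases in [BI, Remark 1.5]. I know of no other proof of their theorem and no treatment of those cases.

### What is new

We give one argument that covers all $(g,n)$.

**Theorem A.** *For all $g,n\ge 0$ with $2g-2+n>0$,*
$$\operatorname{Br}(\overline{\mathcal M}_{g,n,\mathbb Z})=\operatorname{Br}(\overline{\mathcal M}_{g,n,\overline{\mathbb Q}})=0 .$$
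*More generally, $\operatorname{Br}(S)\to\operatorname{Br}(\overline{\mathcal M}_{g,n,S})$ is an isomorphism for every regular integral noetherian scheme $S$ whose function field has characteristic $0$.*

The vanishing is new for $g=1$, $n\ge7$ and for $g=2,3$, $n\ge1$. Theorem A follows formally from a topological statement. Homology is integral, and the homology of a stack always means that of the stack, not of its coarse space.

**Theorem B.** *Let $X=\overline{\mathcal M}_{g,n,\mathbb C}$. Then $H_1(X)=0$. If $\lambda,\psi_1,\dots,\psi_n$ and all boundary divisors have degree zero on a class $z\in H_2(X)$, then $z=0$.*

The idea is as follows. Two disjoint Dehn twists define a torus in $\mathcal M_{g,n}$, and this torus contracts in $\overline{\mathcal M}_{g,n}$. So we only need $H_2(\mathcal M_{g,n})$ modulo such tori. A simple count shows that this quotient has $r$ generators, for an explicit $r$, and test curves show that it surjects onto $\mathbb Z^r$. This leaves no room for torsion. In particular, the nonzero Brauer class on $\mathcal M_3$ never has to be examined.

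The one substantial input on mapping class groups is Wajnryb's presentation, of which we use only the shape. The earlier proof also depends on it, through [KS]. We do not use Harer stability, $p$-adic Hodge theory, or any previous computation of the second homology, Picard group or Brauer group of a moduli stack.

The count in Lemma 2 is Pitsch's method [P]; see also [KS] and [K, §6]. There the tori are shown to vanish in the mapping class group itself, which is what requires $g\ge4$. The test curves are standard. The use of a $\mathbb Z$-point in the last step follows [BI].

## 2. Facts about mapping class groups

Let $\Sigma_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures, and let $\Gamma_{g,n}$ be its pure mapping class group. In §§2–3, a *curve* is a simple closed curve, oriented when necessary. The Dehn twist about $c$ is $t_c$. We use three classical facts.

**(M1) The Birman sequence** [FM, §4.2]. Forgetting an additional puncture $p$ gives an exact sequence
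$$1\to\pi_1(\Sigma_{g,n},p)\to\Gamma_{g,n+1}\to\Gamma_{g,n}\to1 .$$
A simple loop $\gamma$ maps to $t_{\gamma'}t_{\gamma''}^{-1}$, where $\gamma',\gamma''$ bound a thin annulus around $\gamma$.

**(M2) Generators.** The group $\Gamma_{g,n}$ is generated by finitely many Dehn twists, and $\Gamma_{0,3}=1$ [FM, Chapters 2 and 4]. For $n\ge1$, it is generated by $n+1$ twists if $g=1$, and by $2g+n$ twists if $g\ge2$.

These are Humphries' generators together with one twist for each puncture after the first. See [LP, Proposition 2.10(i)] for the surface with one boundary component and $n-1$ punctures, and cap the boundary with a punctured disc.

**(M3) Wajnryb's presentation.** For $g\ge1$, the group $\Gamma_{g,1}$ has a presentation whose generators are Dehn twists $x_1,\dots,x_s$, indexed by the vertices of a tree. The relations are:

1. $x_ix_j=x_jx_i$ for nonadjacent vertices, in which case the two curves are disjoint;
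2. $x_ix_jx_i=x_jx_ix_j$ for each of the $s-1$ edges;
3. $\min(g,3)$ further relations, one of which is $(x_1\cdots x_{2g})^{4g+2}=1$.

For $g=1$ this is the usual presentation of $\mathrm{SL}_2(\mathbb Z)$. For $g\ge2$, [W, Theorems 1 and 2] presents the group of the surface with one boundary component by relations 1 and 2, one chain relation and, if $g\ge3$, one lantern relation. The group $\Gamma_{g,1}$ is its quotient by the boundary twist, which equals $(x_1\cdots x_{2g})^{4g+2}$ [FM, Propositions 3.19 and 4.12].

Finally, $\Gamma=\Gamma_{g,n}$ acts on $H=H_1(\Sigma_{g,n})$ by
$$t_cv=v+\langle c,v\rangle[c],\tag{1}$$
where $\langle\ ,\ \rangle$ is the intersection pairing. Suppose $g\ge1$. Then $H$ is spanned by classes of nonseparating curves $c$, and each such class has the form $t_cv-v$. So the coinvariants vanish:
$$H_\Gamma=0\qquad(g\ge1).\tag{2}$$

## 3. Counting generators

For commuting elements $x,y$ of a group $G$, let $\{x,y\}\in H_2(G)$ be the image of the standard generator of $H_2(\mathbb Z^2)$ under the corresponding map $\mathbb Z^2\to G$. On an abelian subgroup this symbol is bilinear and alternating. Put
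$$W_{g,n}=H_2(\Gamma_{g,n})\big/\big\langle\{t_a,t_b\}: a,b\text{ disjoint curves}\big\rangle ,$$
and
$$r(g,n)=\begin{cases}0&g\le1,\\ n&g=2,\\ n+1&g\ge3.\end{cases}$$

**Proposition 1.** *For $n\ge1$, the group $W_{g,n}$ can be generated by $r(g,n)$ elements.*

We use induction on $n$. In genus $0$ it starts with $W_{0,3}=0$. In positive genus it starts with the following lemma.

**Lemma 2.** *For $g\ge1$, the group $W_{g,1}$ can be generated by $\min(g,3)-1=r(g,1)$ elements.*

*Proof.* Let $Y$ be the $2$-complex of the presentation (M3), and put $e=\min(g,3)$. A classifying space for $\Gamma_{g,1}$ is obtained from $Y$ by attaching cells of dimension at least $3$. So $H_2(Y)\to H_2(\Gamma_{g,1})$ is onto.

The cell of each commutation relation is a torus, and its class dies in $W_{g,1}$. Hence $W_{g,1}$ is a quotient of the kernel of the cellular boundary map on the remaining $2$-cells,
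$$\partial\colon\mathbb Z^{(s-1)+e}\to\mathbb Z^s .$$
The braid relations have boundaries $x_i-x_j$. Since the tree is connected, these span the vectors with coordinate sum zero. The boundary of the relator $(x_1\cdots x_{2g})^{4g+2}$ has nonzero coordinate sum. Thus $\partial$ has rank $s$, and its kernel is free of rank $e-1$. ∎

**Lemma 3.** *Let $n\ge1$. The kernel of the forgetful map $W_{g,n+1}\to W_{g,n}$ is zero if $g\le1$, and cyclic if $g\ge2$.*

*Proof.* Write $\Sigma=\Sigma_{g,n}$, $\Gamma=\Gamma_{g,n}$ and $H=H_1(\Sigma)$. Since $\pi_1(\Sigma)$ is free, the Hochschild–Serre spectral sequence of (M1) gives an exact sequence
$$H_1(\Gamma;H)\to H_2(\Gamma_{g,n+1})\to H_2(\Gamma).$$
Every class $\{t_a,t_b\}$ in the definition of $W_{g,n}$ lifts to a class of the same kind, because we can choose $a$ and $b$ to miss $p$. So the kernel in the lemma is the image of $H_1(\Gamma;H)$ in $W_{g,n+1}$.

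Choose generators $t_{c_1},\dots,t_{c_k}$ of $\Gamma$ as in (M2), and let $F$ be the free group on them. Then $H_1(F;H)\to H_1(\Gamma;H)$ is onto. Computing on a wedge of circles and using (1), we get
$$H_1(F;H)=\Big\{(v_i)\in H^k:\ \sum_i(t_{c_i}-1)v_i=\sum_i\langle c_i,v_i\rangle[c_i]=0\Big\}.$$
Consider the homomorphism
$$\varphi\colon H_1(F;H)\to N:=\Big\{(m_i)\in\mathbb Z^k:\sum_i m_i[c_i]=0\Big\},\qquad (v_i)\mapsto(\langle c_i,v_i\rangle).$$

*We claim that $\ker\varphi$ dies in $W_{g,n+1}$.* We have $\ker\varphi=\bigoplus_i c_i^\perp$. The group $c_i^\perp$ is the image of $H_1(\Sigma\setminus c_i)$ in $H$, so it is spanned by classes of curves $\gamma$ disjoint from $c_i$. It suffices to treat the element $u$ with such a class $[\gamma]$ in position $i$ and zeros elsewhere.

Move $c_i\cup\gamma$ by an isotopy of $\Sigma$ so that $\gamma$ passes through $p$. In $\Gamma_{g,n+1}$, the twist $t_{c_i}$ now commutes with the element $t_{\gamma'}t_{\gamma''}^{-1}$ of $\pi_1(\Sigma,p)$. These two elements define a map from the extension $0\to\mathbb Z\to\mathbb Z^2\to\mathbb Z\to0$ to (M1). It sends a generator of $H_1(\mathbb Z;\mathbb Z)=H_2(\mathbb Z^2)$ to the class of $u$ in $H_1(\Gamma;H)$. By naturality of the spectral sequence, the image of $u$ in $H_2(\Gamma_{g,n+1})$ is, up to sign,
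$$\{t_{c_i},\,t_{\gamma'}t_{\gamma''}^{-1}\}=\{t_{c_i},t_{\gamma'}\}-\{t_{c_i},t_{\gamma''}\}.$$
This is zero in $W_{g,n+1}$, proving the claim.

The kernel in the lemma is therefore a quotient of $\operatorname{im}\varphi\subset N$. If $g=0$, the intersection pairing vanishes, so $\varphi=0$.

Let $g\ge1$. By (1), the group $\Gamma$ acts trivially on $H/\sum_i\mathbb Z[c_i]$. By (2), the $[c_i]$ therefore span $H\cong\mathbb Z^{2g+n-1}$. So $N$ is free of rank $k-(2g+n-1)$. By (M2), this rank is $0$ for $g=1$ and $1$ for $g\ge2$. ∎

A subgroup of an abelian group with $r$ generators can itself be generated by $r$ elements. So Lemma 3 gives the inductive step, and Proposition 1 follows. ∎

## 4. Proof of Theorem B

Let $X=\overline{\mathcal M}_{g,n,\mathbb C}$ and $U=\mathcal M_{g,n,\mathbb C}$. Let $\Delta_1,\dots,\Delta_d$ be the irreducible components of the normal crossings divisor $X\setminus U$. We use standard facts about these stacks from [ACG, Chapters X–XIII and XV]. Since $U$ is the quotient stack of the contractible Teichmüller space by $\Gamma_{g,n}$, we have $H_*(U)=H_*(\Gamma_{g,n})$.

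There is an exact sequence
$$H_2(U)\to H_2(X)\xrightarrow{\ z\mapsto(\Delta_j\cdot z)_j\ }\mathbb Z^d\to H_1(U)\to H_1(X)\to0.\tag{3}$$
Indeed, deleting the singular locus of the boundary, which has real codimension at least $4$, does not change $H_i(X)$ for $i\le2$. Then (3) is the homology sequence of the pair, combined with the Thom isomorphism.

This argument for manifolds applies to our stack. Write $X=[V/G]$, with $V$ a smooth variety of pluricanonically embedded pointed curves and $G$ a projective linear group. In low degrees, the homology of $X$ is that of the manifold $(V\times E)/G$, where $E$ is a highly connected complex manifold with a free proper $G$-action.

Let $B\subset H_2(X)$ be the image of $H_2(U)$. By (3), it consists of the classes of degree zero on every boundary divisor.

### Step 1. Twists and tori die in $X$

Let $a,b$ be disjoint simple closed curves on $\Sigma_{g,n}$. If one of their twists is trivial, or the twists are equal, then $\{t_a,t_b\}=0$. Otherwise, pinching $a$ and $b$ gives the topological type of a stable curve with two nodes.

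The universal deformation of such a curve gives a map from a polydisc to $X$. In suitable coordinates, the preimage of $U$ is $\{z_1z_2\neq0\}$. By the Picard–Lefschetz theorem, the loops around $z_1=0$ and $z_2=0$ have monodromies $t_a$ and $t_b$. So $\{t_a,t_b\}$ is represented by a torus $|z_1|=|z_2|=\varepsilon$ in the polydisc. As the polydisc is contractible, this class dies in $H_2(X)$. Hence
$$B\text{ is a quotient of }W_{g,n}.\tag{4}$$

Pinching a single curve shows in the same way that every Dehn twist dies in $H_1(X)$. By (M2) and (3), $H_1(X)=0$.

### Step 2. Test curves

Blow up the base points of a general pencil of plane conics or cubics. This gives a smooth surface fibred over $\mathbb P^1$, in which the exceptional curves are disjoint sections of self-intersection $-1$.

* For conics there are $4$ such sections and $3$ one-nodal fibres, and $\deg\lambda=0$.
* For cubics there are $9$ such sections and $12$ irreducible one-nodal fibres, and $\deg\lambda=1$.

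We obtain maps $\mathbb P^1\to X$ by gluing some of these sections to distinct unmarked points of a fixed smooth curve $C$.

* $R_i$, for $g\ge2$ and $1\le i\le n$: glue three sections of the conic pencil to $C$ of genus $g-2$. The fourth section is the $i$-th marking, and the other markings lie on $C$.
* $L$, for $g\ge3$: glue all four sections of the conic pencil to $C$ of genus $g-3$. All markings lie on $C$.
* $P$, for $g\ge3$: glue two sections of the cubic pencil to $C$ of genus $g-2$. All markings lie on $C$.

All fibres are stable of genus $g$. All their nodes are nonseparating; for the singular conics, note that each line contains two base points and so is attached to $C$. The only boundary divisor these families meet is therefore $\Delta_{\rm irr}$.

The degree of $\Delta_{\rm irr}$ is the number of nodal fibres of the pencil plus the sum of the self-intersections of the glued sections [HM, §3.D]. The degree of $\psi_j$ is minus the self-intersection of the $j$-th marked section. Gluing to a fixed curve does not change $\deg\lambda$. This gives the following degrees.

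| | $\lambda$ | $\psi_j$ | $\Delta_{\rm irr}$ |
|---|---|---|---|
| $R_i$ | $0$ | $1$ if $j=i$, otherwise $0$ | $3-3=0$ |
| $L$ | $0$ | $0$ | $3-4=-1$ |
| $P$ | $1$ | $0$ | $12-2=10$ |

In particular, the classes $R_i$ and $P+10L$ lie in $B$.

### Step 3. The case $n\ge1$

Put $r=r(g,n)$. Define $\deg\colon B\to\mathbb Z^r$ to be zero if $g\le1$, to be $(\psi_1,\dots,\psi_n)$ if $g=2$, and to be $(\lambda,\psi_1,\dots,\psi_n)$ if $g\ge3$.

By Step 2, $\deg$ is onto. By (4) and Proposition 1, there is also a surjection $\mathbb Z^r\to B$. The composite
$$\mathbb Z^r\twoheadrightarrow B\twoheadrightarrow\mathbb Z^r$$
is a surjective endomorphism of $\mathbb Z^r$, hence an isomorphism. So $\deg$ is injective. A class $z$ as in Theorem B lies in $B$ and has $\deg z=0$, so $z=0$.

### Step 4. The case $n=0$

Here $g\ge2$. A class $z$ as in Theorem B comes from $H_2(\Gamma_{g,0})$, by (3). The five-term exact sequence of (M1) contains
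$$H_2(\Gamma_{g,1})\to H_2(\Gamma_{g,0})\to H_1(\Sigma_{g,0})_{\Gamma_{g,0}},$$
and the last group is zero by (2). So $z=\pi_*z'$, where $\pi\colon\overline{\mathcal M}_{g,1}\to\overline{\mathcal M}_g$ forgets the marking and $z'$ comes from $H_2(\mathcal M_{g,1})$.

Since $\pi^*\lambda=\lambda$, the class $z'-(\psi_1\cdot z')R_1$ has degree zero on $\lambda$, on $\psi_1$ and on every boundary divisor. It vanishes by Step 3. Forgetting the marking makes $R_1$ a constant family, because $\overline{\mathcal M}_{0,3}$ is a point. Thus $\pi_*R_1=0$, and so $z=0$. ∎

## 5. Proof of Theorem A

Write $\mathcal X=\overline{\mathcal M}_{g,n,\mathbb Z}$ and $\mu=\varinjlim\mu_m$. For a field $K$ of characteristic $0$, the Kummer sequences give an exact sequence
$$0\to\operatorname{Pic}(\mathcal X_K)\otimes\mathbb Q/\mathbb Z\to H^2_{\text{ét}}(\mathcal X_K,\mu)\to\operatorname{Br}(\mathcal X_K)\to0.\tag{5}$$

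**Over a field.** Étale cohomology with finite coefficients is invariant under extension of algebraically closed fields of characteristic $0$, and over $\mathbb C$ it agrees with singular cohomology. Both statements pass from schemes to $\mathcal X$ by descent along an étale atlas. Choose embeddings of $\overline{\mathbb Q}$ in $\overline K$ and in $\mathbb C$. Since $H_1(X)=0$, we obtain
$$H^1_{\text{ét}}(\mathcal X_{\overline K},\mu)=0,\qquad H^2_{\text{ét}}(\mathcal X_{\overline K},\mu)=\operatorname{Hom}(H_2(X),\mathbb Q/\mathbb Z).$$
Under the second identification, the Kummer class of $\mathcal L\otimes q$ is the homomorphism $z\mapsto q\,(\mathcal L\cdot z)$.

Let $\mathcal L_1,\dots,\mathcal L_\ell$ be the line bundles $\lambda$, $\psi_i$ and $\mathcal O(\Delta_j)$. They are all defined over $\mathbb Q$. By Theorem B, their degrees embed $H_2(X)$ in $\mathbb Z^\ell$. Since $\mathbb Q/\mathbb Z$ is divisible, every homomorphism $H_2(X)\to\mathbb Q/\mathbb Z$ extends to $\mathbb Z^\ell$. Therefore
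$$\operatorname{Pic}(\mathcal X_K)\otimes\mathbb Q/\mathbb Z\to H^2_{\text{ét}}(\mathcal X_{\overline K},\mu)\quad\text{is onto.}\tag{6}$$

By (5) and (6), every class in $\operatorname{Br}(\mathcal X_K)$ has a lift $\xi\in H^2_{\text{ét}}(\mathcal X_K,\mu)$ that vanishes over $\overline K$. The stack $\mathcal X_{\overline K}$ is connected and $H^1_{\text{ét}}(\mathcal X_{\overline K},\mu)=0$. So the Hochschild–Serre spectral sequence shows that $\xi$ comes from $H^2(K,\mu)$. Hence
$$\operatorname{Br}(K)\to\operatorname{Br}(\mathcal X_K)\quad\text{is onto.}\tag{7}$$

**Over $S$.** The stack $\mathcal X$ has a $\mathbb Z$-point. To construct one, take a trivalent tree with $2g+n\ge3$ legs, join $g$ pairs of legs, and glue copies of $(\mathbb P^1_{\mathbb Z};0,1,\infty)$ according to the resulting graph. So $f\colon\mathcal X_S\to S$ has a section $\sigma$, and
$$\operatorname{Br}(\mathcal X_S)=\operatorname{Br}(S)\oplus\ker\sigma^*.$$

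Let $\alpha\in\ker\sigma^*$, and let $K$ be the function field of $S$. By (7), $\alpha_K=f_K^*\beta$ for some $\beta\in\operatorname{Br}(K)$. Then $\beta=\sigma_K^*\alpha_K=0$, so $\alpha_K=0$. It follows that $\alpha$ vanishes over a dense open subscheme of $S$.

On a regular noetherian Deligne–Mumford stack, restriction of Brauer classes to a dense open substack is injective [AM, Proposition 2.5(iv)]. This applies to $\mathcal X_S$, which is smooth over $S$. Hence $\alpha=0$, and $\operatorname{Br}(\mathcal X_S)=\operatorname{Br}(S)$.

Finally, $\operatorname{Br}(\overline{\mathbb Q})=0$, and $\operatorname{Br}(\mathbb Z)=0$ by class field theory. ∎
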